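# Optimal total variation exponents for polynomial random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f,g$ be nondegenerate $\mathbb R^k$-valued polynomials of degree at most $d$ in any number of Gaussian or log-concave variables. The best known exponent in $d_{\rm TV}(f,g)\le C\,d_{\rm KR}(f,g)^\beta$ is $\beta=1/(k(d-1)+2)$, due to Kosov and Zhukova. We obtain $\beta=1/(k(d-1)+1)$ under the same hypotheses for planar vectors of every degree, and for quadratic vectors in every dimension $k\ge2$. For all $k,d\ge2$ we obtain this exponent for Gaussian vectors whose Malliavin determinant stays away from the $2k(d-1)$-th powers of affine functions. We also show that, for every $k,d\ge 2$, no larger exponent is possible under the usual hypotheses. The Besov regularity and $L^2$ estimates are improved in the same way.

## 1. Introduction

Throughout, $d\ge2$ and
$$m=k(d-1).$$
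For random vectors $f,g$ in $\mathbb R^k$, let $d_{\rm TV}(f,g)$ be the supremum of $\mathbb E\psi(f)-\mathbb E\psi(g)$ over $\psi\in C_b^\infty$ with $|\psi|\le1$. The distance $d_{\rm KR}$ is defined by also requiring $|\nabla\psi|\le1$. Put
$$\omega_f(h)=\sup_{|z|\le h}d_{\rm TV}(f,f+z).$$
We write $\|P\|$ for the Euclidean norm of the coefficients of a polynomial $P$, and $\|\cdot\|_p$ for $L^p$ norms.

Let $\gamma$ be a centred Radon Gaussian measure and $\mathcal P_d(\gamma)$ the sum of its Wiener chaoses of order at most $d$. For $f\in\mathcal P_d(\gamma)^k$, let $\Delta_f=\det(\langle\nabla f_i,\nabla f_j\rangle)_{i,j}$ be the Malliavin determinant. We consider three classes. In each, the underlying space and measure are arbitrary.

* $\mathcal G(a,b)$ consists of the $f\in\mathcal P_d(\gamma)^k$ with $\max_j\operatorname{Var}f_j\le b$ and $\mathbb E\Delta_f\ge a>0$.
* $\mathcal G^*(a,b)$ consists of the $f\in\mathcal G(a,b)$ with $\mathbb E|\Delta_f-\ell^{2m}|\ge a$ for every $\ell\in\mathcal P_1(\gamma)$. The case $\ell=0$ is the usual hypothesis.
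* $\mathcal L(\Lambda)$ consists of the polynomial maps $f:\mathbb R^n\to\mathbb R^k$ of degree at most $d$, under a log-concave probability measure, such that $\bar f=f-\mathbb Ef$ satisfies
$$\mathbb E|\bar f|^2\le\Lambda,\qquad \mathbb E P(\bar f)^2\ge\|P\|^2/\Lambda\quad\text{whenever }\deg P\le d^{k-1}.\tag{N}$$

Condition (N) is a restatement of the nondegeneracy hypothesis introduced in [KZ2]. We study the estimates
$$\omega_f(h)\le Ch^\alpha,\tag{1}$$
$$d_{\rm TV}(f,g)\le C\,d_{\rm KR}(f,g)^\beta,\tag{2}$$
$$d_{\rm TV}(f,g)\le C\,\|f-g\|_2^\alpha.\tag{3}$$
Here $f$ belongs to the class under consideration, and in (2) so does $g$. In (3), $g$ is any polynomial vector of degree at most $d$ on the same space as $f$. The constant $C$ may depend only on $k$, $d$ and the parameters of the class. Estimate (1) says that the density of $f$ lies in $B^\alpha_{1,\infty}(\mathbb R^k)$.

### Previous results

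For $k=1$, Kosov proved (1) and (3) with the optimal $\alpha=1/d$, and (2) with $\beta=1/(d+1)$ [K1, K2].

For $k\ge2$, Nourdin, Nualart and Poly [NNP] first proved (2) on $\mathcal G(a,b)$. Bogachev, Kosov and Zelenov [BKZ] obtained every $\beta<1/(4m+1)$. Kosov and Zhukova then improved the exponents twice.

| | $\alpha$ in (1) | $\beta$ in (2) | $\alpha$ in (3) |
|---|---|---|---|
| [KZ1], Gaussian, up to logarithms | $\frac1{2m}$ | $\frac1{2m+1}$ | $\frac1{2m}$ |
| [KZ2], log-concave | $\frac1{m+1}$ | $\frac1{m+2}$ | $\frac1{m+2}$, via (2) |
| Theorems 1 and 2(a) below | $\frac1m$ | $\frac1{m+1}$ | $\frac1m$ |

To my knowledge, the bounds of [KZ2] are the best previously known. That paper also proves $\mathbb P(f\in A)\le C|A|^{1/(m+1)}$ and shows that this exponent is optimal. One might therefore expect $1/(m+1)$ to be optimal in (1), as it is for $k=1$. Theorem 1 shows that this is false.

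### New results

**Theorem 1.** *Let $\min(k,d)=2$. On $\mathcal G(a,b)$ and on $\mathcal L(\Lambda)$, estimates (1)–(3) hold with $\alpha=1/m$ and $\beta=1/(m+1)$.*

**Theorem 2.** *Let $k,d\ge2$ be arbitrary.*

*(a) On $\mathcal G^*(a,b)$, estimates (1)–(3) hold with $\alpha=1/m$ and $\beta=1/(m+1)$.*

*(b) On $\mathcal G(a,b)$ and on $\mathcal L(\Lambda)$, estimate (3) holds with $\alpha=1/(m+1)$.*

**Theorem 3.** *(a) For all $k,d\ge2$ there are $a,b$ such that, on $\mathcal G(a,b)$, estimates (1) and (3) fail for every $\alpha>1/m$, and (2) fails for every $\beta>1/(m+1)$.*

*(b) If $2\le k\le d$, the same holds for $\mathcal G^*(a,b)$.*

*(c) If $k=1$, there are $a,b$ such that (2) fails on $\mathcal G(a,b)$ for every $\beta>1/(d+1)$.*

Thus the optimal exponent in (2) is
$$\frac1{d+1}\quad(k=1),\qquad \frac1{2d-1}\quad(k=2),\qquad \frac1{k+1}\quad(d=2,\ k\ge2).$$
For $k,d\ge3$, I do not determine the optimal exponent on the whole of $\mathcal G(a,b)$. By [KZ2] and Theorem 3 it lies in $[\frac1{m+2},\frac1{m+1}]$. The only missing ingredient for the upper endpoint is Lemma 5 in that range.

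### Method and credit

Integration by parts gives an exponent worse than $1/m$ in (1) only when the Jacobian determinant is close to a full power $t^m$ of an affine coordinate. Lemma 5 shows that, for $\min(k,d)=2$, the relevant vector field is then almost tangent to the hyperplane $t=0$. This recovers the loss. Theorem 2(a) rests on a dimension-free stability version of the Carbery–Wright inequality (Proposition 7).

The smoothing argument follows [BKZ], and integration by parts along lines follows [K3]. The combination of (N) with localization is from [KZ2]. Weighted leading forms are a standard tool in the plane Jacobian problem. The comparison of successive derivatives by Gaussian rotations is an idea of Kane [Ka].

## 2. Reduction to a weighted inequality

We use the following standard facts about polynomials of degree at most $\nu$. Their constants do not depend on the dimension.

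**(F1)** Under a log-concave measure, all $L^p$ norms with $1\le p<\infty$ are equivalent, also for polynomials with values in a Euclidean space. For scalar $u\ne0$ one has $\mathbb P(|u|\le\varepsilon\|u\|_2)\le C_\nu\varepsilon^{1/\nu}$ [CW]. In particular, $\|uv\|_1\ge c_\nu\|u\|_1\|v\|_1$.

**(F2)** Under a Gaussian measure, $\|u-\mathbb Eu\|_2\le\|\nabla u\|_2\le\sqrt\nu\,\|u\|_2$.

From now on, $q$ is a polynomial of degree at most $d$, $\theta\in\mathbb R^k$ is a unit vector, $0<h\le1$, and $\varphi\in C_b^\infty(\mathbb R^k)$ satisfies
$$|\varphi|\le h,\qquad|\partial_\theta\varphi|\le1.$$
We shall prove estimates of the form
$$\big|\mathbb E[q\,(\partial_\theta\varphi)(f)]\big|\le C\|q\|_2\,h^\alpha.\tag{R}$$

**Lemma 4.** *Suppose (R) holds uniformly on one of the three classes, for all values of its parameters. Then (1)–(3) hold on that class, with $\beta=\alpha/(1+\alpha)$.*

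*Proof.* Let $\psi\in C_b^\infty$ with $|\psi|\le1$. Taking $q=1$ and $\varphi(x)=\frac12\int_0^h\psi(x+s\theta)\,ds$ gives (1), which is trivial for $h>1$.

Let $Z$ be standard Gaussian in $\mathbb R^k$ and put $\psi_h(x)=\mathbb E\psi(x+hZ)$. Then $|\nabla\psi_h|\le1/h$, and (1) gives $|\mathbb E(\psi-\psi_h)(f)|\le Ch^\alpha$. Hence
$$d_{\rm TV}(f,g)\le Ch^\alpha+h^{-1}d_{\rm KR}(f,g)\qquad(0<h\le1).$$
Optimizing in $h$ gives (2).

For (3), we may assume that $h=\|f-g\|_2$ is positive and smaller than a fixed constant. Put $f_s=f+s(g-f)$ for $0\le s\le1$. By Hölder's inequality, (F1) and (F2),
$$\|P(\bar f_s)-P(\bar f)\|_2\le C\|P\|h\qquad(\deg P\le d^{k-1}),$$
and in the Gaussian case $\|\Delta_{f_s}-\Delta_f\|_1\le Ch$. So all the $f_s$ lie in a class of the same kind, with parameters $2\Lambda$ or $(a/2,2b)$. Apply (R) with $\varphi=h\psi_h$ and $q=g_i-f_i$:
$$|\mathbb E\psi_h(g)-\mathbb E\psi_h(f)|\le\sum_i\int_0^1\big|\mathbb E[(g_i-f_i)(\partial_i\psi_h)(f_s)]\big|\,ds\le Ch^\alpha.$$
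The two smoothing errors are also at most $Ch^\alpha$. ∎

For the Gaussian classes it suffices to prove (R) for the standard Gaussian measure on $\mathbb R^n$, uniformly in $n$. Indeed, condition $f$ and $q$ on the first $n$ elements of an orthonormal basis of the first chaos. The resulting polynomials converge in $L^2$, and the Malliavin determinants converge in $L^1$. So the hypotheses hold with $a/2$ for large $n$, and (R) passes to the limit.

## 3. A contraction lemma

In Sections 3 and 4, $M\ge2$ is a size parameter. We write $A\lesssim B$ for $A\le M^CB$, where $C$ depends only on the degree and the dimensions.

**Lemma 5.** *Let $\min(k,d)=2$. Let $F:\mathbb R\times\mathbb R^{k-1}\to\mathbb R^k$ be a polynomial map of degree at most $d$ with $\|F\|\le M$. Suppose that, for some $r\ge0$,*
$$D:=\det F'(t,y)=t^m+\sum_{j=1}^m b_j(y)t^{m-j},\qquad\|b_j\|\le Mr^j.$$
*Then the first component of $w=\operatorname{adj}(F')\theta$ satisfies $\|w_1(0,\cdot)\|\lesssim r$.*

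Note that $\deg b_j\le j$. We may enlarge $r$ by a factor $M^C$. The conclusion is trivial for $r>1$, and the case $r=0$ follows by a limit.

*Proof for $d=2$.* Here $m=k$. Assume $\|b_j\|\le r^j$ and $0<r\le1$.

Differentiate $F'w=D\theta$ and use the symmetry of $F''$. Where $D\neq0$, this gives
$$A:=(F')^{-1}F''(w,\cdot)=D^{-1}w(\nabla D)^{\mathsf T}-w'.$$
Since $F'$ is affine, $D(x+sw(x))=D(x)\det(I+sA)$. Compare the coefficients of $s^2$, and use Piola's identity $\operatorname{tr}w'=0$. We obtain the polynomial identity
$$D''(w,w)=D\big((\operatorname{tr}A)^2-\operatorname{tr}A^2\big)=2\langle\nabla D,w'w\rangle-D\operatorname{tr}\big((w')^2\big).\tag{4}$$

Fix $t=\tau:=C_0r$, with $C_0=C_0(k)$ large. For $y\in[-1,1]^{k-1}$ we then have
$$\partial_t^2D\ge\tau^{k-2},\qquad|\partial_t^i\partial_y^\nu D|\le C\tau^{k-i}\quad(i+|\nu|\le2).$$
Let $B$ be the maximum of $|w_1(\tau,y)|$ on this cube. By equivalence of norms on polynomials, $|\nabla_yw_1(\tau,y)|\le CB$. Therefore
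$$|(w'w)_1|\le|w_1|\,|\partial_tw_1|+|w|\,|\nabla_yw_1|\lesssim B.$$
Evaluating (4) where the maximum is attained gives
$$\tau^{k-2}B^2\lesssim\tau^{k-1}B+\tau^k.$$
Hence $B\lesssim r$. Since $|w_1(\tau,y)-w_1(0,y)|\lesssim r$ on the cube, the claim follows. ∎

*Proof for $k=2$.* Now $m=2d-2$, and it suffices to show $\|\partial_yF(0,\cdot)\|\lesssim r$.

Call a pair $(P,Q)$ *normalized* if
$$P=t^d+\sum_{i\le d-1}p_{ij}t^iy^j,\qquad Q=t^{d-1}y+\sum_{i\le d-2}q_{ij}t^iy^j,$$
where $1\le i+j\le d$ and $p_{d-1,1}=0$. The Jacobian determinant of such a pair has the form $d\,\big(t^m+\sum_{j\ge1} b_j(y)t^{m-j}\big)$.

*Step 1: if a normalized pair has all $b_j=0$ and $Q(t,0)=0$, then it equals $(t^d,t^{d-1}y)$.*

Suppose that $P$ contains a monomial with $j\ge1$, or $Q$ contains one with $j\ge2$. Over these monomials, let $\sigma$ be the least of the ratios $(d-i)/j$ for $P$ and $(d-1-i)/(j-1)$ for $Q$. Then $\sigma\ge1$.

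Give $t$ weight $1$ and $y$ weight $\sigma$. With $z=yt^{-\sigma}$ for $t>0$, the parts of highest weight are
$$t^d\pi(z)\quad\text{and}\quad t^{d-1+\sigma}\chi(z).$$
Here $\pi,\chi$ are polynomials with $\pi(0)=1$, $\chi(0)=0$ and $\chi'(0)=1$. Their degrees $A,B$ satisfy $B\ge1$, $A+B\ge2$ and $\sigma A\le d$. The part of weight $m$ of the Jacobian determinant gives
$$d\,\pi\chi'-(d-1+\sigma)\pi'\chi=d.$$
The coefficient of $z^{A+B-1}$ must vanish, so $dB=(d-1+\sigma)A$. Thus $A\ge1$ and
$$0\le d(B-A)=(\sigma-1)A<d.$$
This forces $A=B$ and $\sigma=1$, so $\pi\chi'-\pi'\chi=1$.

Choose $c$ so that $\tilde\pi=\pi-c\chi$ has degree less than $B$. It is nonzero because $\tilde\pi(0)=1$. The polynomial $\tilde\pi\chi'-\tilde\pi'\chi=1$ has degree $\deg\tilde\pi+B-1$. Hence $A=B=1$, which means $p_{d-1,1}\ne0$. This is a contradiction.

So $P=P(t)$ and $Q=yQ_1(t)$, with $P'Q_1=d\,t^m$. Both factors are therefore monomials, which proves Step 1.

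*Step 2: a quantitative version.* On normalized pairs define
$$N=\max\big\{|p_{ij}|^{1/(d-i)},\ |q_{ij}|^{1/(d-1-i)}\big\},\qquad E=\max\big\{\|b_j\|^{1/j},\ |q_{i0}|^{1/(d-1-i)}\big\}.$$
The substitution $(P,Q)\mapsto(\lambda^dP(t/\lambda,y),\lambda^{d-1}Q(t/\lambda,y))$ multiplies both $N$ and $E$ by $\lambda>0$. By Step 1, the continuous function $E$ is positive on the compact set $\{N=1\}$. Hence $N\le C_dE$ for every normalized pair.

*Step 3: rescaling.* Let $u,v\in\mathbb R^2$ be the coefficients of $t^d$ and $t^{d-1}y$ in $F$. The coefficient of $t^m$ in $D$ shows that $d\det(u,v)=1$. Multiply $F$ by the matrix $(u,v)^{-1}$, translate $y$ to remove $t^{d-1}$ from the second component, and drop the constant terms.

These operations change the relevant norms by factors at most $M^C$. After enlarging $r$, we may thus assume that $F=(P,Q)$ is normalized, $\|F\|\lesssim1$, $\|b_j\|\le r^j$ and $0<r\le1$.

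Put $\rho=r^{1/(d-1)}$ and $R=\rho/r\ge1$. The pair
$$\big(\rho^{-d}P(\rho t,Ry),\ \rho^{-1}Q(\rho t,Ry)\big)$$
is normalized. Its Jacobian coefficients are $\rho^{-j}b_j(Ry)$, whose norms are at most $(Rr/\rho)^j=1$. The coefficient of $t^i$ in its second component is $\rho^{i-1}q_{i0}$, of size $\lesssim1$ because $i\ge1$.

By Step 2, all coefficients of this pair have size $\lesssim1$. So for $j\ge1$,
$$|p_{0j}|\lesssim\rho^dR^{-j}\le r,\qquad|q_{0j}|\lesssim\rho R^{-j}\le r.\qquad∎$$

## 4. The estimate on a bounded convex set

**Proposition 6.** *Let $n\ge k\ge2$. Let $f:\mathbb R^n\to\mathbb R^k$ have degree at most $d$ and $\|f\|\le M$. Suppose some $k\times k$ minor of $f'$ has norm at least $1/M$. Let $K\subset[-M,M]^n$ be convex, let $\|q\|\le1$, and put*
$$I=\int_Kq\,(\partial_\theta\varphi)(f)\,dx.$$
*Then $|I|\lesssim h^{1/(m+1)}$. If $\min(k,d)=2$, then $|I|\lesssim h^{1/m}$.*

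*Proof.* By (F1) and equivalence of norms, a nonzero polynomial $u$ of degree at most $\nu$ on a cube $\Omega$ satisfies
$$\big|\{x\in\Omega:|u(x)|\le\varepsilon\sup\nolimits_\Omega|u|\}\big|\le C_{n,\nu}\,\varepsilon^{1/\nu}|\Omega|.\tag{5}$$

*Step 1: integration by parts.* Put $J=(\partial_1f,\dots,\partial_kf)$, $D=\det J$ and $w=\operatorname{adj}(J)\theta$. Where $D\ne0$,
$$(\partial_\theta\varphi)(f)=\sum_{i=1}^k\frac{w_i}{D}\,\partial_i(\varphi\circ f).$$
Let $\Omega\supset K$ be a centred cube of side $\lesssim1$. Let $G\subset\Omega\cap\{D\neq0\}$ be defined by boundedly many polynomial inequalities of bounded degree.

On each line parallel to the $i$-th axis, $K\cap G$ splits into boundedly many intervals on which the rational function $qw_i/D$ is monotone. On each such interval, integration by parts bounds the integral of $(qw_i/D)\,\partial_i(\varphi\circ f)$ by $4h\sup|qw_i/D|$. Hence
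$$|I|\lesssim|\Omega\setminus G|+h\sum_{i=1}^k\int\sup_{x_i}\Big(\mathbf 1_G\Big|\frac{w_i}{D}\Big|\Big)\prod_{j\ne i}dx_j.\tag{6}$$

After permuting the variables, $\|D\|\ge1/M$. Take $\Omega=[-M,M]^n$ and $G=\Omega\cap\{|D|>\varepsilon\}$. Then
$$|I|\lesssim\big|\Omega\cap\{|D|\le\varepsilon\}\big|+h/\varepsilon.\tag{7}$$
Since $\deg D\le m$, the first assertion follows from (5) with $\varepsilon=h^{m/(m+1)}$.

*Step 2: the case of a small leading part.* Write $D=\sum_{i\le m}D_i$ with $D_i$ homogeneous of degree $i$. Choose $j$ maximizing $(C_1M)^j\|D_j\|$, where $C_1$ is a large constant. Then $\|D_j\|\gtrsim1$.

Suppose $j<m$. Choose a unit vector $u$ with $|D_j(u)|\ge c\|D_j\|$. On $\Omega$,
$$\sum_{i>j}|\partial_u^jD_i|\le C\sum_{i>j}M^{i-j}\|D_i\|\le C'C_1^{-1}\|D_j\|.$$
So $|\partial_u^jD|\gtrsim1$ on $\Omega$ if $C_1$ is large.

If $j\ge1$ and $|g^{(j)}|\ge\lambda$ on an interval, then $|g|\le\varepsilon$ on a subset of measure at most $C_j(\varepsilon/\lambda)^{1/j}$. Applying this classical bound on lines parallel to $u$ gives
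$$\big|\Omega\cap\{|D|\le\varepsilon\}\big|\lesssim\varepsilon^{1/(m-1)}\qquad(0<\varepsilon\le1).$$
For $j=0$ this is immediate. Now (7) with $\varepsilon=h^{1-1/m}$ gives $|I|\lesssim h^{1/m}$.

*Step 3: coordinates when $j=m$.* Let $f^{\rm top}$ be the homogeneous part of $f$ of degree $d$. Then $D_m$ is a minor of $(f^{\rm top})'$, so $\|f^{\rm top}\|\gtrsim1$. By (5) there is $u_1\in[-1,1]^n$ with $|D_m(u_1)|\gtrsim1$ and $|f^{\rm top}(u_1)|\gtrsim1$.

The matrix $T=(f^{\rm top})'(u_1)$ has a right inverse of norm $\lesssim1$. By Euler's identity, $|Tu_1|\gtrsim1$. We can therefore choose $u_2,\dots,u_k$ of norm $\lesssim1$ with $\det(Tu_1,\dots,Tu_k)=1$. Necessarily $|u_1\wedge\dots\wedge u_k|\gtrsim1$. Complete these vectors by an orthonormal basis of their orthogonal complement.

In the resulting coordinates $(t,y)\in\mathbb R\times\mathbb R^{n-1}$, the minor in the first $k$ variables is monic of degree $m$ in $t$. Translating $t$ by an affine function of $y$ removes its $t^{m-1}$ term. These coordinate changes and their inverses have size $\lesssim1$. So we may assume
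$$D=t^m+\sum_{j=2}^mb_j(y)t^{m-j},\qquad\deg b_j\le j,$$
with $\|f\|,\|q\|\lesssim1$ and $K\subset\Omega=[-M',M']^n$, where $1\le M'\lesssim1$.

*Step 4: an adapted cutoff.* Write $\Omega=[-M',M']\times\Omega'$ and put
$$s(y)=\max_{j}|b_j(y)|^{1/j},\qquad r=\max_{\Omega'}s,\qquad H(y)=\sqrt{r/s(y)},$$
with $H=1$ if $r=0$. If $r>0$, apply (5) to a $b_j$ with $\sup_{\Omega'}|b_j|=r^j$. This gives $|\{s\le\lambda r\}|\le C\lambda|\Omega'|$. In either case,
$$\int_{\Omega'}H\,dy\lesssim1.\tag{8}$$

Let $\varrho=\max(|t|,s(y))$ and $S=\max(|t|,r)$. Then $1\le S/\varrho\le H^2$ almost everywhere on $\Omega$. Apply Lemma 5 with the last $n-k$ variables frozen. It gives $|w_1(0,y)|\lesssim r$ on $\Omega'$, and hence
$$|w_1|\lesssim S\quad\text{on }\Omega.\tag{9}$$
This is the only use of the assumption $\min(k,d)=2$.

Put $\eta=h^{1/m}$ and
$$G=\{(t,y)\in\Omega:\ |D|>\eta^{m-1}\sqrt{\varrho S}\}.$$
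After raising to suitable powers, this set is defined by boundedly many polynomial inequalities of bounded degree. We estimate the terms in (6).

*The complement of $G$.* The complex roots $z_1,\dots,z_m$ of $D(\cdot,y)$ sum to zero. So $L=\max_i|t-z_i|$ satisfies $L\ge|t|$ and $\max_i|z_i|\le2L$. By Vieta's formulas, $L\ge c\varrho$. Therefore
$$|D|\ge c\varrho\,\min_i|t-z_i|^{m-1}.$$
Almost everywhere on $\Omega\setminus G$, it follows that $\min_i|t-z_i|\le C\eta H(y)^{1/(m-1)}\le C\eta H(y)$. By (8), $|\Omega\setminus G|\lesssim\eta$.

*The term $i=1$.* On $G$, (9) gives $|w_1/D|\lesssim\eta^{1-m}H(y)$. By (8), the corresponding integral in (6) is $\lesssim\eta^{1-m}$.

*The terms $i\ge2$.* On $G\cap\{|t|\le2r\}$ we have $|D|^{-1}\le\eta^{1-m}(r|t|)^{-1/2}$. If $|t|>2r$, then $\varrho=S=|t|$ and $\frac12|t|^m\le|D|\le2|t|^m$. Such points of $G$ satisfy $|t|>\eta/2$. Thus
$$\frac{\mathbf 1_G}{|D|}\le\frac{\eta^{1-m}}{\sqrt{r|t|}}\,\mathbf 1_{\{0<|t|\le2r\}}+\frac2{|t|^m}\,\mathbf 1_{\{|t|>\eta/2\}}\qquad(t\ne0).$$
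The right side depends only on $t$ and has integral at most $C\eta^{1-m}$. Also $|w_i|\lesssim1$.

Altogether, (6) gives $|I|\lesssim\eta+h\eta^{1-m}=2h^{1/m}$. ∎

## 5. Proof of Theorems 1 and 2(b)

Let $\alpha=1/m$ if $\min(k,d)=2$, and $\alpha=1/(m+1)$ otherwise. By Lemma 4 it suffices to prove (R). Since (R) is invariant under translations of $f$, we treat $\mathcal L(\Lambda)$ by proving (R) whenever $f$ itself satisfies the two inequalities in (N), whether or not it is centred.

**Bounded dimension.** First let the constants depend on $n$. Restrict to the affine hull of the support, which is not a point by (N). After an affine change of variables the measure is isotropic. Its density then satisfies the standard bounds (see [LV])
$$c\,\mathbf 1_{\{|x|\le c\}}\le\rho(x)\le Ce^{-c|x|},$$
with constants depending only on $n$. So coefficient norms and $L^2$ norms of polynomials of bounded degree are uniformly equivalent. In particular,
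$$\|f\|\le C,\qquad\|P\circ f\|\ge c\|P\|\quad(\deg P\le d^{k-1}).$$
These conditions define a compact set of maps.

We use Perron's bound together with the Jacobian criterion (see [BMS, KZ2]): if $k$ real polynomials of degree at most $d$ have Jacobian rank less than $k$ everywhere, then they satisfy a nonzero polynomial relation of degree at most $d^{k-1}$. Hence every map in our compact set has a nonzero $k\times k$ minor. By compactness, some minor has norm at least a fixed $c'>0$.

Write $\rho=\int_0^C\mathbf 1_{\{\rho>s\}}\,ds$. The set $\{\rho>s\}$ is convex, and Proposition 6 applies to it with $M=C'(1+|\log s|)$. Every power of this function is integrable on $(0,C)$, so (R) follows.

**Arbitrary dimension.** We use the localization theorem of Fradelizi and Guédon [FG]. Let $u_1,\dots,u_p$ be continuous functions on a compact convex set. Consider the log-concave probability measures $\nu$ on that set with $\int u_j\,d\nu\ge0$ for all $j$. Then a convex, weakly continuous functional attains its supremum over these measures at one supported in an affine subspace of dimension at most $p$.

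By restricting the given measure $\mu$ to large balls and replacing $\Lambda$ by $2\Lambda$, we may assume that $\mu$ has compact support. Apply the theorem to the functional $\nu\mapsto|\int q\,(\partial_\theta\varphi)(f)\,d\nu|$ under the constraints
$$\int q^2\,d\nu\le\int q^2\,d\mu,\qquad\int f^{\mathbf j}\,d\nu=\int f^{\mathbf j}\,d\mu\quad(|\mathbf j|\le2d^{k-1}).$$
Each equality counts as two inequalities, so $p$ depends only on $k$ and $d$. The constraints preserve (N). The bounded-dimensional case now gives (R) with a constant independent of $n$.

**The Gaussian class.** It remains to show that finite-dimensional members of $\mathcal G(a,b)$ lie in $\mathcal L(\Lambda)$ with $\Lambda=\Lambda(a,b,k,d)$. Let $f$ be centred and $\deg P\le d^{k-1}$. Bounding the smallest eigenvalue of the Malliavin matrix from below gives
$$\Delta_f\,|(\nabla P)(f)|^2\le\Big(\sum_j|\nabla f_j|^2\Big)^{k-1}|\nabla(P\circ f)|^2.$$
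Take expectations and use (F1) and (F2). This yields $\|(\nabla P)(f)\|_2\le C\|P(f)\|_2$. By iteration, $\|(\partial^{\mathbf j}P)(f)\|_2\le C\|P(f)\|_2$ for every multi-index $\mathbf j$. Taking expectations in Taylor's formula
$$\partial^{\mathbf i}P(0)=\sum_{\mathbf j}\frac{(-f)^{\mathbf j}}{\mathbf j!}\,(\partial^{\mathbf i+\mathbf j}P)(f)$$
gives $\|P\|\le C\|P(f)\|_2$, as required. ∎

## 6. Proof of Theorem 2(a)

By Theorem 1 we may assume $k,d\ge3$, so $m\ge6$. Put $\kappa=1/(m-1)\le1/5$. All constants in this section are independent of the dimension $n$, and tensors carry the Hilbert–Schmidt norm.

Let $X,Y$ be independent standard Gaussian vectors in $\mathbb R^n$, and put
$$X_\phi=X\cos\phi+Y\sin\phi.$$
For every $\phi$, the pair $(X_\phi,\frac{d}{d\phi}X_\phi)$ has the law of $(X,Y)$. We also use that a vector-valued trigonometric polynomial $u$ of bounded degree satisfies
$$\max|u|+\max|u'|\le C\int_0^{2\pi}|u|\,d\phi,\tag{10}$$
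as one sees by bounding its Fourier coefficients.

**Proposition 7.** *Let $m\ge6$. Let $W$ be a polynomial of degree at most $m$ on $\mathbb R^n$ with values in a Euclidean space. Suppose $\|W\|_2\le b_0$, and $\|W-v\ell^m\|_2\ge a_0>0$ for all vectors $v$ and all affine functions $\ell$. Then, for all $\varepsilon>0$,*
$$\mathbb E\big[|q(X)|\,\mathbf 1_{\{|W(X)|\le\varepsilon\}}\big]\le C(a_0,b_0,m,d)\,\|q\|_2\,\varepsilon^{1/(m-1)}.$$

*Proof. Step 1: if $\deg V\le m$ and $\|V\|_2=1$, then for every $p\ge1$,*
$$\mathbb P\Big(\max_{0\le j\le m}|\nabla^jV|\le s\Big)\le C_ps^p.\tag{11}$$

We may assume $\lambda:=(4s)^{1/m}\le1/2$. Put $N_j=\|\nabla^jV\|_2$, and take the largest $j\le m$ with $N_j\ge\lambda^j$. Then $N_j\ge4s$ and $N_{j+1}\le\lambda N_j$. By (F2),
$$\|\nabla^jV-\mathbb E\nabla^jV\|_2\le\lambda N_j,\qquad\text{so}\qquad|\mathbb E\nabla^jV|\ge N_j/2.$$
On the event in (11), $\nabla^jV$ therefore deviates from its mean by at least $N_j/4$. By (F1) and Markov's inequality, this has probability at most $C_p\lambda^{mp}$.

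*Step 2: the vector $T=(W,\nabla W,\dots,\nabla^{m-1}W)$ satisfies*
$$\mathbb P(|T|\le s)\le Cs^{3/2}.\tag{12}$$

Assume $s\le1$, and write $\nabla^{m-1}W(x)=Ax+B$. Let $\tau_1\ge\tau_2\ge\dots$ be the singular values of $A$, and put $\tau^2=\sum_{i\ge2}\tau_i^2$. Since $2\sum_{i<j}\tau_i^2\tau_j^2\ge\tau^4$,
$$\mathbb P(|AX+B|\le s)\le e\,\mathbb Ee^{-|AX+B|^2/s^2}\le e\prod_i(1+2\tau_i^2/s^2)^{-1/2}\le es^2/\tau^2.$$
This proves (12) if $\tau\ge s^{1/4}$.

Suppose $\tau<s^{1/4}$. Rotate so that $e_1$ is a right singular vector for $\tau_1$, and put $v=\partial_1^mW/m!$. By the symmetry of $\nabla^mW$,
$$|\nabla^m(W-vx_1^m)|\le\sqrt m\,\tau.$$
If $|v|\le s^{1/4}$, set $V=W$. Otherwise set
$$\ell=\frac{\langle\partial_1^{m-1}W,v\rangle}{m!\,|v|^2},\qquad V=W-v\ell^m.$$
In this second case $\ell$ is affine, $|\nabla\ell-e_1|\le\tau/|v|\le1$, and $|v||\ell|\le|T|$. It follows that $|\nabla^mV|\le C\tau$. Moreover, on $\{|T|\le s\}$ we have $|\ell|\le1$, and hence $|\nabla^j(v\ell^m)|\le Cs$ for $j<m$.

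In both cases $\|V\|_2\ge a_0$, and $\max_{j\le m}|\nabla^jV|\le Cs^{1/4}$ on $\{|T|\le s\}$. Now (11) with $p=6$ gives (12).

*Step 3: the minimum along a circle.* Put
$$T_*=\min_\phi|T(X_\phi)|,\qquad T^\sharp=\max_\phi\Big|\frac d{d\phi}T(X_\phi)\Big|,\qquad q^*=\max_\phi|q(X_\phi)|.$$
By (10), (F1) and (F2), we have $\mathbb ET^\sharp\le C$ and $\|q^*\|_6\le C\|q\|_2$.

Let $s\le1$. If $T_*\le s$ and $T^\sharp\le s^{-1/4}$, then $|T(X_\phi)|\le2s$ on an arc of length $s^{5/4}$. By Fubini's theorem and (12),
$$\mathbb P(T_*\le s)\le2\pi s^{-5/4}\,\mathbb P(|T|\le2s)+s^{1/4}\,\mathbb ET^\sharp\le Cs^{1/4}.$$
Since $6\kappa/5<1/4$, Hölder's inequality gives
$$\mathbb E[q^*T_*^{-\kappa}]\le C\|q\|_2.\tag{13}$$

*Step 4: comparing successive derivatives.* Assume $\varepsilon\le1$. By (12) and the Cauchy–Schwarz inequality, the event $\{|T|<m\varepsilon\}$ contributes at most $C\|q\|_2\varepsilon^{3/4}$. Put
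$$\lambda=\big(|T(X)|/(m\varepsilon)\big)^\kappa,\qquad\lambda_*=\big(T_*/(m\varepsilon)\big)^\kappa\le\lambda.$$
On $\{|W|\le\varepsilon,\ |T|\ge m\varepsilon\}$, one of the polynomials $U=\nabla^jW$ with $0\le j\le m-2$ satisfies $|\nabla U|>\lambda|U|$. Otherwise each of the $m$ components of $T$ would have norm at most $\lambda^{m-1}\varepsilon=|T|/m$, which is impossible.

Fix $U$. Let $\xi$ be an independent standard Gaussian vector in its target space, and put $u(\phi)=\langle U(X_\phi),\xi\rangle$. Conditionally on $X$, the variables $u(0)$ and $u'(0)$ are polynomials of degree at most two in $(Y,\xi)$, with $L^2$ norms $|U(X)|$ and $|\nabla U(X)|$. By Chebyshev's inequality and (F1), with conditional probability at least $1/2$,
$$|u(0)|\le2|U(X)|\quad\text{and}\quad|u'(0)|\ge2c|\nabla U(X)|.$$
The quantities $q^*$ and $\lambda_*$ are invariant under the rotations. Averaging over the circle therefore gives
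$$\mathbb E\big[|q|\mathbf 1_{\{|\nabla U|>\lambda|U|\}}\big]\le\frac1\pi\,\mathbb E\Big[q^*\,\big|\{\phi:|u'(\phi)|>c\lambda_*|u(\phi)|\}\big|\Big].$$

If $u\not\equiv0$, factor $e^{im\phi}u(\phi)$ as a polynomial in $e^{i\phi}$, with at most $2m$ roots $z_j$. Then $|u'/u|\le m+\sum_j|e^{i\phi}-z_j|^{-1}$. So the set of angles above has measure at most $C/\lambda_*$. By (13), the expectation is at most $C\|q\|_2\varepsilon^\kappa$. Summing over the choices of $U$ completes the proof. ∎

*Proof of Theorem 2(a).* Let $f\in\mathcal G^*(a,b)$ be finite-dimensional, and put $W=\nabla f_1\wedge\dots\wedge\nabla f_k$. Then $|W|^2=\Delta_f$, $\deg W\le m$ and $\|W\|_2\le C$. For $V=W-v\ell^m$,
$$a\le\mathbb E\big||W|^2-|v|^2\ell^{2m}\big|\le\|V\|_2\,(2\|W\|_2+\|V\|_2).$$
So Proposition 7 applies to $W$.

Let $Y_1,\dots,Y_k$ be further independent copies of $X$, and put
$$J=(f'(X)Y_1,\dots,f'(X)Y_k),\qquad D=\det J,\qquad w=\operatorname{adj}(J)\theta.$$
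Conditionally on $X$, $|D|$ has the law of $|W(X)|\,\zeta$, where $\zeta$ is the absolute determinant of a standard Gaussian $k\times k$ matrix. The variable $\zeta$ is a product of independent chi variables, so $\mathbb E\zeta^{-\kappa}<\infty$. Proposition 7 gives
$$\mathbb E\big[|q|\mathbf 1_{\{|D|\le\varepsilon\}}\big]\le C\|q\|_2\,\varepsilon^\kappa.$$

On $\{|D|>\varepsilon\}$ we have
$$(\partial_\theta\varphi)(f(X))=\sum_{i=1}^k\frac{w_i}D\,\langle\nabla(\varphi\circ f)(X),Y_i\rangle.$$
In the expectation of the $i$-th term, rotate the pair $(X,Y_i)$ and average over $\phi$. The last factor becomes $\frac d{d\phi}\varphi(f(X_\phi))$, while $qw_i$ and $D$ become trigonometric polynomials of bounded degree. The set $\{\phi:|D|>\varepsilon\}$ splits into boundedly many arcs on which $qw_i/D$ is monotone. Integration by parts and (10) bound the contribution by
$$\frac{Ch}\varepsilon\,\mathbb E\max_\phi|qw_i|\le\frac{C'h}\varepsilon\,\mathbb E|qw_i|\le\frac{C''h}\varepsilon\,\|q\|_2.$$
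Here $\|w_i\|_2\le C$, because each entry of $J$ has bounded moments of every fixed order by (F1) and (F2).

Thus $|\mathbb E[q\,(\partial_\theta\varphi)(f)]|\le C\|q\|_2(\varepsilon^\kappa+h/\varepsilon)$. Taking $\varepsilon=h^{1-1/m}$ gives (R) with $\alpha=1/m$, and Lemma 4 applies. ∎

## 7. Proof of Theorem 3

We first show that a lower bound for $\omega_f$ limits the exponent in (2).

**Lemma 8.** *Let $f$ have a density, and suppose $\omega_f(h)\ge ch^\alpha$ for all small $h$, where $0<\alpha<1$. Let $Z$ be an independent standard Gaussian vector. If $\beta>\alpha/(1+\alpha)$, then no bound*
$$d_{\rm TV}(f,f+hZ)\le C\,d_{\rm KR}(f,f+hZ)^\beta$$
*holds for all small $h$.*

*Proof.* Write $\omega=\omega_f$. Then $\omega(h)\to0$ as $h\to0$, and $\omega(\lambda h)\le(1+\lambda)\omega(h)$.

Let $\psi\in C_b^\infty$ with $|\nabla\psi|\le1$. The function $u=\psi(\cdot+z)-\psi$ satisfies $|u|\le|z|$, so
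$$\big|\mathbb E[\psi(f+z)+\psi(f-z)-2\psi(f)]\big|=|\mathbb E[u(f)-u(f-z)]|\le|z|\,\omega(|z|).$$
Since $Z$ is symmetric, $d_{\rm KR}(f,f+hZ)\le Ch\,\omega(h)\le C'\omega(h)^{1+1/\alpha}$. The supposed bound would therefore give
$$d_{\rm TV}(f,f+hZ)=o(\omega(h)).$$

Now let $|\psi|\le1$ and $\Psi(z)=\mathbb E\psi(f+z)$. Then
$$|\nabla_z\mathbb E\Psi(z+hZ)|=h^{-1}\big|\mathbb E[Z(\Psi(z+hZ)-\Psi(z))]\big|\le C\omega(h)/h.$$
Consequently,
$$\omega(\lambda h)\le2d_{\rm TV}(f,f+hZ)+C\lambda\,\omega(h)=(C\lambda+o(1))\,\omega(h).$$
Fix $\lambda\in(0,1)$ with $C\lambda<\lambda^\alpha/2$. Then $\omega(\lambda h)\le\frac12\lambda^\alpha\omega(h)$ for all small $h$. Iterating this contradicts the lower bound on $\omega$. ∎

If $f$ lies in $\mathcal G(a,b)$ or $\mathcal G^*(a,b)$ on a space that also carries $Z$, then for small $h$ the vector $f+hZ$ lies in the same kind of class with parameters $(a/2,2b)$. Also, (3) implies (1) by taking $g=f+z$. So it remains to give examples with the required lower bounds on $\omega_f$.

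Let $t,y_1,\dots,y_{k-1}$ be independent standard Gaussian variables. For an integer $j\ge2$, comparing the masses of the interval $(0,h/4)$ shows that
$$d_{\rm TV}(t^j,t^j+h)\ge c_jh^{1/j}\quad\text{for small }h>0.\tag{14}$$
For odd $j$ this uses $(1/4)^{1/j}+(3/4)^{1/j}>1$.

**Part (c).** Take $f=t^d$, and apply (14) and Lemma 8.

**Part (a).** Put $y_0=t$ and
$$f_j=y_{j-1}-t^{d-1}y_j\quad(1\le j<k),\qquad f_k=t^d.$$
The Jacobian determinant is $\pm d\,t^m$, so $f$ has a density and lies in some $\mathcal G(a,b)$. We claim that $\omega_f(h)\ge ch^{1/m}$ for small $h$. If $k=d=2$, this follows from (14) applied to $f_k$. In all other cases $m>d$.

Put $\delta=1/(2dk^2)$ and
$$E=\{\varepsilon\le t\le2\varepsilon,\ |y_j|\le\delta\text{ for }1\le j<k\},\qquad h=A\varepsilon^m.$$
Here $A$ is a large constant, and $\varepsilon\le1/2$ is so small that $h\le\varepsilon^d$. Clearly $\mathbb P(f\in f(E))\ge c\varepsilon$.

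Suppose that $f(t',y')+he_k=z=f(t,y)$ with $(t,y)\in E$. Then $t'^d=t^d-h$, so
$$|t'|\le2\varepsilon,\qquad|t-t'|\ge\frac h{d(2\varepsilon)^{d-1}}.$$
Define
$$\Xi(\tau)=\tau-\sum_{j=1}^{k-1}\tau^{(d-1)(j-1)}z_j.$$
Since $|z_j|\le2\delta$ for $2\le j<k$, we have $\Xi'\ge1/2$ on $[-1,1]$. The sum telescopes at both $t$ and $t'$, giving
$$\Xi(t)=t^{m-d+1}y_{k-1},\qquad\Xi(t')=t'^{\,m-d+1}y'_{k-1}.$$
Therefore $(2\varepsilon)^{m-d+1}(|y'_{k-1}|+\delta)\ge|t-t'|/2$, and so
$$|y'_{k-1}|\ge A':=\frac{A}{d\,2^{m+1}}-\delta.$$
It follows that
$$\mathbb P(f+he_k\in f(E))\le C\varepsilon\,\mathbb P(|y_1|\ge A').$$
For $A$ large this is at most $c\varepsilon/2$. Hence $\omega_f(A\varepsilon^m)\ge c\varepsilon/2$, which proves the claim.

**Part (b).** Define the polynomial $p$, of degree $k$, by requiring that the coefficient of $x^k$ in the formal series $\log(1+z_1x+\dots+z_kx^k)$ equal $z_k-p(z_1,\dots,z_{k-1})$. Now put $y_0=1$, $y_k=p(y_1,\dots,y_{k-1})$ and
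$$f_j=y_j-t^{d-1}y_{j-1}\qquad(1\le j\le k).$$
Since $k\le d$, this map has degree at most $d$. Modulo $x^{k+1}$,
$$1+\sum_{j=1}^kf_jx^j=(1-t^{d-1}x)\Big(1+\sum_{j=1}^ky_jx^j\Big).$$
Taking logarithms and comparing the coefficients of $x^k$ gives
$$f_k-p(f_1,\dots,f_{k-1})=-t^m/k.$$
Translating $f_k$ translates the left side by the same amount. So (14) yields $\omega_f(h)\ge ch^{1/m}$.

The map $(t,y)\mapsto(t,f_1,\dots,f_{k-1})$ has Jacobian determinant $1$. Hence $\Delta_f=(d-1)^2t^{2m-2}$, and $f$ has a density. This determinant is not of the form $\ell^{2m}$, because its degree is neither $0$ nor $2m$. On the finite-dimensional space carrying $(t,y,Z)$, the infimum of $\mathbb E|\Delta_f-\ell^{2m}|$ over affine $\ell$ is attained, and is therefore positive. Thus $f$ lies in some $\mathcal G^*(a,b)$. ∎

## References

[BKZ] V. I. Bogachev, E. D. Kosov, G. I. Zelenov, Fractional smoothness of distributions of polynomials and a fractional analog of the Hardy–Landau–Littlewood inequality, *Trans. Amer. Math. Soc.* 370 (2018), 4401–4432.

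[BMS] M. Beecken, J. Mittmann, N. Saxena, Algebraic independence and blackbox identity testing, *Inform. and Comput.* 222 (2013), 2–19.

[CW] A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, *Math. Res. Lett.* 8 (2001), 233–248.

[FG] M. Fradelizi, O. Guédon, A generalized localization theorem and geometric inequalities for convex bodies, *Adv. Math.* 204 (2006), 509–529.

[Ka] D. M. Kane, A small PRG for polynomial threshold functions of Gaussians, *Proc. FOCS* (2011).

[K1] E. D. Kosov, Fractional smoothness of images of logarithmically concave measures under polynomials, *J. Math. Anal. Appl.* 462 (2018), 390–406.

[K2] E. D. Kosov, Total variation distance estimates via $L^2$-norm for polynomials in log-concave random vectors, *Int. Math. Res. Not.* 2021, no. 21, 16492–16508.

[K3] E. Kosov, Oscillatory integrals with polynomial phase and regularity of distributions, arXiv:2511.02679.

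[KZ1] E. Kosov, A. Zhukova, Estimates of the total variation distance between laws of Sobolev mappings on Gaussian spaces, arXiv:2607.25645.

[KZ2] E. Kosov, A. Zhukova, Nondegeneracy and regularity of polynomial pushforwards, arXiv:2608.01516.

[LV] L. Lovász, S. Vempala, The geometry of logconcave functions and sampling algorithms, *Random Structures Algorithms* 30 (2007), 307–358.

[NNP] I. Nourdin, D. Nualart, G. Poly, Absolute continuity and convergence of densities for random vectors on Wiener chaos, *Electron. J. Probab.* 18 (2013), no. 22.
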